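\documentclass[10pt]{iopart}
\usepackage{iopams,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{The Earth as a fourth test mass of TianQin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[] 
\end{indented}

\begin{abstract}
TianQin is a planned gravitational wave observatory whose three satellites will encircle the Earth. Ultralight vector dark matter pushes its test masses almost in unison, so existing forecasts give it very little response at low frequency. We show that these forecasts miss the dominant effect. The Earth and the test masses have different compositions and are displaced by different amounts, and the Earth's tidal field turns the difference into a distortion of the triangle. We derive this response in closed form. For a field coupled to $B-L$, it multiplies the known light-travel-time signal by $1-(f_c/f)^4$, with $f_c\simeq1.0$ mHz. With no change to the mission, the sensitivity to the gauge coupling improves by a factor of 11 at 0.5 mHz and 1500 at 0.11 mHz. At the latter frequency, which corresponds to a mass of $4.5\times10^{-19}$ eV, unit signal-to-noise ratio is reached at $g=1.0\times10^{-27}$. This is about 190 times better than the inter-satellite measurement of LISA. The expected 95\% limit, allowing for the random field amplitude, is 30 times below the MICROSCOPE bound.
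\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interferometer built to detect gravitational waves (GWs) also responds to any other force on its test masses (TMs). If dark matter is an ultralight vector field coupled to ordinary matter, it exerts such a force at a frequency fixed by its mass \cite{Graham,Pierce,Morisaki}. The millihertz missions LISA, Taiji and TianQin can search for it at masses above about $4\times10^{-19}$ eV. Because its arms are the shortest, TianQin has been ranked well behind the other two at the low end of this range \cite{Yu}.

The design and science goals of TianQin are described in the progress report of Luo et al.\ \cite{Progress}, which builds on the original proposal \cite{TQ}. Three drag-free satellites with gold--platinum TMs share a circular Earth orbit of radius about $10^5$ km. They observe between $10^{-4}$ Hz and 1 Hz for half of a five-year mission. The report names ultralight dark matter as a target, to be sought through its imprint on GW sources. It counts the gravity of the Earth and Moon among the main difficulties of the design.

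In this paper we extend the science reach of that design by using the Earth's gravity as part of the detector. The results are:
\begin{itemize}
\item A new term in the response, equation (\ref{eq:H}), which dominates below 1 mHz;
\item A gain of up to three orders of magnitude in the dark matter sensitivity of TianQin, which puts it ahead of LISA below about 0.35 mHz (table \ref{tab});
\item The optimal search statistic, and a spectral test that separates the signal from a GW;
\item A bound on what on-board comparisons between a satellite and its TMs can achieve, showing that they do not compete at these frequencies.
\end{itemize}
The sensitivity to GWs is unchanged. All forecasts are evaluations of the closed formulae below with published noise models.

\section{Dark matter as a science objective}

\subsection{The dark matter force}

Let the field have mass $m$, angular frequency $\omega=2\pi f=mc^2/\hbar$ and gauge coupling $g$ to $B-L$. A neutral body $b$ with $q_b$ neutrons per atomic mass unit $m_u$ has acceleration $q_b\bm a$. In natural units $\bm a=g\bm E/m_u$, where the dark electric field has mean square equal to the dark matter density $\rho$. For $\rho=0.4~{\rm GeV/cm^3}$,
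\be
\langle|\bm a|^2\rangle=g^2a_0^2\,,\qquad a_0=\sqrt\rho/m_u=8.57\times10^{11}~{\rm m/s^2}\,.
\ee

Gold has $q=0.599$ and platinum has $q=0.600$, so the alloy ratio hardly matters. By mass the Earth is 32.0\% Fe, 29.7\% O, 16.1\% Si and 15.4\% Mg \cite{McD}. These elements have $q=0.536$, 0.500, 0.502 and 0.507, and the remainder has $q\simeq0.51$. We therefore use
\be
q_T=0.599\,,\qquad q_E=0.514\,,\qquad \Delta q=q_T-q_E=0.085\,.
\ee
A change of two percentage points in the iron fraction changes $\Delta q$ by about 1\%.

We write vectors in the orbital plane as complex numbers. Within a coherence time, the in-plane field at the Earth is
\be
a(t)=a_+\rme^{\rmi\omega t}+a_-\rme^{-\rmi\omega t}\,,\label{eq:a}
\ee
where the first term rotates in the same sense as the satellites. We adopt the usual unpolarized model, in which the three Cartesian components are independent Gaussian fields with the same statistics \cite{Amaral}. Then $a_\pm$ are independent circular Gaussian variables with $\langle|a_\pm|^2\rangle=g^2a_0^2/3$.

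\subsection{Existing searches and forecasts}

The standard interferometer response treats each TM as a free particle in flat space, displaced by
\be
\bm\xi=-q_T\bm a/\omega^2\,.\label{eq:xi}
\ee
A common displacement does not change the separations. The signal then comes from the spatial gradient of the field \cite{Pierce} and from the motion of the TMs during the light travel time \cite{Graham,Morisaki}. This model underlies the forecasts for LISA, Taiji and TianQin \cite{Yu}, and also those for asteroid ranging, which targets $m\lesssim2\times10^{-19}$ eV \cite{Fedderke}.

The MICROSCOPE test of the equivalence principle \cite{MIC} implies $g<1.2\times10^{-25}$ \cite{Fayet}. Direct searches with torsion balances reach a similar level, $9\times10^{-26}$ at best (see the summary in \cite{AICE}). A stronger limit has been claimed from the motion of LISA Pathfinder relative to its TMs \cite{Frerick}, and on-board observables have also been studied for future missions \cite{Frerick,Jiang}. We return to these in section \ref{sec:platform}.

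That a composition-dependent force distorts an orbit is an old idea, due to Nordtvedt \cite{Nordtvedt}. Damour and Vokrouhlick\'y treated a force of fixed direction on the lunar orbit \cite{Damour}. For oscillating dark matter, the effect has been considered for lunar ranging \cite{Graham} and binary pulsars \cite{Pulsars}, with the emphasis on frequencies near or below the first few orbital harmonics. Our contribution is to derive it for the laser-noise-free observables of a constellation that encloses its central body, and to show that it dominates them up to about 300 times the orbital frequency.

\section{Response of TianQin}

We take the orbital radius $R=10^8$ m and arm length $L=\sqrt3R$. The orbital angular frequency is $n=2\pi f_0$ with $f_0=3.18\times10^{-6}$ Hz, and the light travel time is $\tau=L/c=0.578$ s. Satellite $k$ (indices modulo 3) has azimuth $\theta_k=nt+2\pi k/3$. Its radial and along-track unit vectors are $\hat r_k=\rme^{\rmi\theta_k}$ and $\hat t_k=\rmi\rme^{\rmi\theta_k}$. The two small parameters are
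\be
x=n/\omega\,,\qquad u=\omega\tau\,.
\ee
Between 0.1 and 1 mHz, $x<0.032$ and $u<0.004$.

Let $M_k$ be half the round-trip path $k\to k+1\to k$ minus half the path $k\to k+2\to k$, labelled by the time of reflection. For equal arms, the Michelson variables of time delay interferometry are filtered copies of the $M_k$ \cite{TDI}. The filter acts equally on the signal and on the TM and readout noises, so it drops out of the signal-to-noise ratio (SNR).

In this section we show that the uniform field (\ref{eq:a}) produces
\bea
M_k&=&\frac1{\omega^2}\sum_\pm H_\pm\,\bigl(a_\pm\rme^{\pm\rmi\omega t}\bigr)\cdot\hat t_k\,,\label{eq:M}\\
H_\pm&=&\frac{9\,\Delta q\,x^2}{2(1\mp x)^2(1\mp2x)}-q_T(1-\cos u)+\cO(xu^2)\,,\label{eq:H}
\eea
where $v\cdot w={\rm Re}(v\bar w)$. The second term of (\ref{eq:H}) is the known light-travel-time response. The first is the new one.

\subsection{Orbit and constellation}

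The position of a TM relative to the Earth's centre of mass obeys
\be
\ddot{\bm r}_k=-GM_E\,\bm r_k/r_k^3+\Delta q\,\bm a\,.
\ee
Only $\Delta q$ appears, because the field accelerates the Earth too. Motion normal to the orbital plane decouples and does not change the arms at first order.

For the in-plane perturbation $w_k$, the tidal acceleration is $n^2[3\hat r_k(\hat r_k\cdot w_k)-w_k]$. Since $\hat r_k(\hat r_k\cdot w_k)=(w_k+\rme^{2\rmi\theta_k}\bar w_k)/2$, the linearized equation is
\be
\ddot w_k=\frac{n^2}2w_k+\frac{3n^2}2\rme^{2\rmi\theta_k}\bar w_k+\Delta q\,a\,.\label{eq:lin}
\ee
Take one component $a\propto\rme^{\rmi\nu t}$, with $\nu=\pm\omega$, and put
\be
w_k=\alpha\,a+\beta\,\rme^{2\rmi\theta_k}\bar a\label{eq:w}
\ee
with real $\alpha$ and $\beta$. The second term varies as $\rme^{-\rmi(\nu-2n)t}$. Hence (\ref{eq:lin}) holds if
\bea
\Bigl(\nu^2+\frac{n^2}2\Bigr)\alpha+\frac{3n^2}2\beta=-\Delta q\,,\label{eq:ab}\\
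\frac{3n^2}2\alpha+\Bigl[(\nu-2n)^2+\frac{n^2}2\Bigr]\beta=0\,.
\eea
With $\sigma=\nu-n$, the determinant of this system is
\be
\Bigl(\sigma^2+\frac{3n^2}2\Bigr)^2-4n^2\sigma^2-\frac{9n^4}4=\sigma^2(\sigma^2-n^2)\,,
\ee
and therefore
\be
\beta=\frac{3n^2\,\Delta q}{2\nu(\nu-n)^2(\nu-2n)}\,.\label{eq:beta}
\ee
This is exact in $n/\nu$ away from the poles. The free solutions of (\ref{eq:lin}) add only drifts and oscillations at $f_0$ to the arms, far below the band.

As a check, let $\nu\to0$. An eccentricity $e$ contributes a term of size $Re/2$ at the harmonic $\rme^{2\rmi\theta_k}$, so (\ref{eq:beta}) gives $e=3\Delta q|a|/(2nR|\nu|)$. This agrees with the classical rate $3\Delta q|a|/(2nR)$ at which a uniform force drives the eccentricity vector.

The $\alpha$ term in (\ref{eq:w}) is a common translation, while the $\beta$ term changes the shape of the triangle. The arm opposite satellite $k$ runs from $k+1$ to $k+2$ in the direction $-\hat t_k$, and
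\be
w_{k+2}-w_{k+1}=\rmi\sqrt3\,\beta\,\rme^{2\rmi\theta_k}\bar a\,.
\ee
Projecting on $-\hat t_k$ gives the change in its length,
\be
\delta L_k=-\sqrt3\,\beta\;a\cdot\hat r_k\,.
\ee
Using $\hat r_{k+1}-\hat r_{k+2}=\sqrt3\,\hat t_k$, the two arms that meet at $k$ differ by
\be
\delta L_{k+2}-\delta L_{k+1}=3\beta\;a\cdot\hat t_k\,.\label{eq:earth}
\ee
Setting $\nu=\pm\omega$ in $3\omega^2\beta$ gives the first term of (\ref{eq:H}).

This term is large because the tidal tensor has a very different orientation at each satellite. The three LISA spacecraft see nearly the same solar tide. Their corresponding term is of order $x^2L/{\rm AU}\sim10^{-9}$ at 0.1 mHz, which is negligible.

\subsection{Intersatellite laser interferometry}

\paragraph{Light travel time}
Adding the Earth's own displacement $-q_Ea/\omega^2$ to $w_k$ gives the displacement $\delta\bm x_k$ of a TM from its unperturbed path. By (\ref{eq:ab}) and (\ref{eq:beta}), $\delta\bm x_k=\bm\xi+\cO(x^2\xi)$. Half the round trip from $k$ to $j$, along the unit vector $\hat n_{kj}$, changes by
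\bea
&&\hat n_{kj}\cdot\Bigl[\delta\bm x_j(t)-\frac{\delta\bm x_k(t-\tau)+\delta\bm x_k(t+\tau)}2\Bigr]\nonumber\\
&&\quad=\hat n_{kj}\cdot(w_j-w_k)+(1-\cos u)\,\hat n_{kj}\cdot\bm\xi+\cO(x^2u^2\xi)\,.\label{eq:rt}
\eea
Orbital motion makes the directions and durations of the two legs differ by a fraction of order $nR/c=xu/\sqrt3$. This fraction multiplies displacement differences of order $u\xi$ and $x^2\xi$. For the latter, the first-order change of direction is opposite on the two legs and cancels in the round trip. The resulting error is $\cO(xu^2\xi)$.

The first term of (\ref{eq:rt}) gives (\ref{eq:earth}). Since $\hat n_{k,k+1}-\hat n_{k,k+2}=\hat t_k$, the second gives $(1-\cos u)\,\bm\xi\cdot\hat t_k$. With (\ref{eq:xi}), this completes the derivation of (\ref{eq:M}) and (\ref{eq:H}).

The two terms have the same angular pattern and opposite signs. To leading order in $x$ and $u$, both $H_\pm$ equal
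\be
\fl H_0=-\frac{q_Tu^2}2\Bigl[1-\Bigl(\frac{f_c}f\Bigr)^4\Bigr]\,,\qquad
f_c=\frac1{2\pi}\Bigl(\frac{9\Delta q}{q_T}\Bigr)^{1/4}\sqrt{\frac n\tau}=0.99~{\rm mHz}\,.\label{eq:H0}
\ee

\paragraph{Field gradient}
At low frequency the standard response is dominated by the gradient of the field, so a fair comparison must include it. The arms at satellite $k$ point along $-(\sqrt3/2)\hat r_k\pm\hat t_k/2$. Differencing $L\,\hat n\cdot(\hat n\cdot\nabla)\bm\xi$ between them gives
\be
M_k^\nabla=-\frac{\sqrt3}2L\,(\partial_r\xi_t+\partial_t\xi_r)\,,
\ee
where $r$ and $t$ label Cartesian components along $\hat r_k$ and $\hat t_k$. In a homogeneous unpolarized field, these two derivatives are uncorrelated with each other and with the field at the same event. The wave vector is $\omega\bm v/c^2$. To leading order, therefore,
\be
\fl \langle M_k^2\rangle=\frac{g^2a_0^2H^2}{3\omega^4}\,,\qquad H^2=H_0^2+H_\nabla^2\,,\qquad
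H_\nabla=\frac{\sqrt3}2\,q_T\,u\,\frac{v_\perp}c\,.\label{eq:rms}
\ee
Here $v_\perp$ is the root-mean-square dark matter velocity in the plane, which we set to $10^{-3}c$. For $\Delta q=0$, equation (\ref{eq:rms}) reduces to the standard response \cite{Morisaki,Fedderke}. With $\phi=f/(1~{\rm mHz})$,
\be
\fl H_0=\bigl(3.86\,\phi^{-2}-3.95\,\phi^2\bigr)\times10^{-6}\,,\qquad H_\nabla=1.88\times10^{-6}\,\phi\,.\label{eq:num}
\ee

\section{Detection ability of TianQin}

\subsection{Sensitivity to the coupling}

For $u\ll1$ the three arms have independent noises $\ell_k$, and the noise in $M_k$ is $\ell_{k+2}-\ell_{k+1}$. Its one-sided spectral density is \cite{TQ,Hu}
\be
S_M(f)=S_x+\frac{4S_a}{(2\pi f)^4}\Bigl(1+\frac{10^{-4}~{\rm Hz}}f\Bigr)\,,\label{eq:noise}
\ee
with $S_x^{1/2}=10^{-12}~{\rm m/Hz^{1/2}}$ and $S_a^{1/2}=10^{-15}~{\rm m/s^2/Hz^{1/2}}$. We take the noise to be Gaussian and the observing time to be $T=2.5$ yr.

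Since $\sum_kM_k=0$, the three variables are equivalent to one complex series,
\be
Z(t)=\frac{2\rmi}3\sum_kM_k\rme^{\rmi\theta_k}\,,\qquad M_k=Z\cdot\hat t_k\,.\label{eq:Z}
\ee
Its noise is $-(2/\sqrt3)\sum_k\ell_k\rme^{\rmi\theta_k}$. This is circular because $\sum_k\rme^{2\rmi\theta_k}=0$. Each $\ell_k$ has two-sided density $S_M/4$, so the noise in $Z$ has two-sided density $S_M(f\mp f_0)$ at frequency $\pm f$.

Neglecting the shift $f_0$ for now, the optimal squared SNR is $2\int|Z|^2\rmd t/S_M$. From $|Z|^2=\frac23\sum_kM_k^2$ and (\ref{eq:rms}), its mean over the field is
\be
\varrho^2=\Bigl(\frac g{g_1}\Bigr)^2\,,\qquad g_1=\frac{\omega^2}{a_0H}\sqrt{\frac{3S_M}{4T}}\,.\label{eq:g1}
\ee

\begin{table}[ht]
\caption{\label{tab}The coupling $g_1$ for unit SNR, from (\ref{eq:num})--(\ref{eq:g1}). The ``standard'' column sets $\Delta q=0$. The gain is the ratio of the two TianQin columns and does not depend on the noise model.}
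\centering\small
\begin{tabular}{@{}llllll@{}}
\br
$f$ (mHz) & $m$ (eV) & TianQin, & TianQin, & Gain & LISA\\
 & & standard & this work & & \\
\mr
0.11 & $4.5\times10^{-19}$ & $1.5\times10^{-24}$ & $1.0\times10^{-27}$ & 1500 & $1.9\times10^{-25}$\\
0.15 & $6.2\times10^{-19}$ & $9.9\times10^{-25}$ & $1.7\times10^{-27}$ & 580 & $7.7\times10^{-26}$\\
0.2 & $8.3\times10^{-19}$ & $6.8\times10^{-25}$ & $2.9\times10^{-27}$ & 240 & $3.5\times10^{-26}$\\
0.3 & $1.2\times10^{-18}$ & $3.9\times10^{-25}$ & $6.2\times10^{-27}$ & 64 & $1.2\times10^{-26}$\\
0.5 & $2.1\times10^{-18}$ & $1.8\times10^{-25}$ & $1.7\times10^{-26}$ & 11 & $3.3\times10^{-27}$\\
1.0 & $4.1\times10^{-18}$ & $5.5\times10^{-26}$ & $1.3\times10^{-25}$ & 0.43 & $7.1\times10^{-28}$\\
\br
\end{tabular}
\end{table}

Table \ref{tab} starts at 0.11 mHz so that both frequencies $f\pm f_0$ seen by the arms lie inside the TianQin band. The LISA column uses the same formulae without the tidal term, with $L=2.5\times10^9$ m and $T=4.5$ yr. Its noise spectra are those quoted in \cite{Yu}:
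\bea
S_a^{\rm LISA}=(3\times10^{-15})^2\,[1+(0.4/\phi)^2]\,[1+(\phi/8)^4]~{\rm m^2/s^4/Hz}\,,\\
S_x^{\rm LISA}=(1.5\times10^{-11})^2\,[1+(2/\phi)^4]~{\rm m^2/Hz}\,,
\eea
with $S_M=S_x^{\rm LISA}+4S_a^{\rm LISA}/\omega^4$. The longer arms of Taiji improve on this column by a factor of about 1.4.

TianQin is more sensitive than LISA below about 0.35 mHz, by a factor of about 190 in the first row. If the TianQin noise is instead given the steeper low-frequency shape of LISA, as in \cite{Yu}, the first-row values rise by a factor of 2.7. The advantage over LISA is then about 70.

The correction is not favourable everywhere. Near $f_c$ the two terms of (\ref{eq:H}) cancel, and the standard forecast is too optimistic by a factor of 2.3.

The formulae apply to other charges as well. For baryon number the contrast is only $\Delta q/q_T\simeq-6\times10^{-4}$. The two terms then add, and the gain at 0.11 mHz is about 6.

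\subsection{Exclusion and discovery}

The velocity spread changes the phase of the field by about $\omega v^2t/(2c^2)$. Over five years this is 0.05 rad at 0.11 mHz and 0.3 rad at 0.6 mHz. In this range the mission sees essentially one random pair $a_\pm$, and the gradient term is negligible. A confidence limit must allow for the pair being unusually small \cite{Amaral}.

By (\ref{eq:M}) and (\ref{eq:Z}), the signal is
\be
Z=\omega^{-2}\bigl(H_+a_+\rme^{\rmi\omega t}+H_-a_-\rme^{-\rmi\omega t}\bigr)\,.\label{eq:Zsig}
\ee
Let $z_\pm$ be the averages of $Z\rme^{\mp\rmi\omega t}$ over the ten observing windows, scaled to unit noise variance. The overlap between the two templates is at most $10/(\omega T)<2\times10^{-4}$. To this accuracy, $z_\pm$ are independent circular Gaussian variables with variances $1+\lambda_\pm$, where
\be
\lambda_\pm=\frac{g^2a_0^2\,T\,H_\pm^2}{3\omega^4S_M(f\mp f_0)}\,.
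\ee
Up to a constant, the log-likelihood ratio is $\sum_\pm\lambda_\pm|z_\pm|^2/(1+\lambda_\pm)$.

The shift in $S_M$ cancels the factor $(1\mp x)^2$ in (\ref{eq:H}), leaving mainly $1/(1\mp2x)$. Both $\sqrt{\lambda_\pm}$ are thus within 6\% of $\varrho/2$, and we set $\lambda_\pm=\lambda=\varrho^2/4$. For every $g$, the likelihood ratio then increases with $\Lambda=|z_+|^2+|z_-|^2$. A threshold on $\Lambda$ is therefore the uniformly most powerful test. As a sum of two exponential variables, $\Lambda$ obeys
\be
P(\Lambda>\Lambda_0)=(1+y)\rme^{-y}\,,\qquad y=\Lambda_0/(1+\lambda)\,.
\ee
This probability equals 0.95, 0.5 and $10^{-9}$ at $y=0.355$, 1.678 and 23.9.

\paragraph{Exclusion}
With no signal, the median of $\Lambda$ is 1.678. The corresponding 95\% upper limit has $1+\lambda=1.678/0.355$, so
\be
g_{95}=3.9\,g_1\,.
\ee
At 0.11 mHz this is $4\times10^{-27}$, which is 30 times below the MICROSCOPE bound. It stays below that bound up to about 0.6 mHz, or $2.5\times10^{-18}$ eV. With the standard response, even $g_1$ lies above the bound throughout this interval.

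\paragraph{Discovery}
A five-year span resolves about $1.4\times10^5$ frequencies between 0.1 and 1 mHz. A false alarm probability of $10^{-9}$ for each gives about $10^{-4}$ in total. The detection probability reaches one half at $1+\lambda=23.9/1.678$, that is, at $g=7.3\,g_1$.

\subsection{Distinguishing dark matter from other lines}

A compact binary also produces a nearly monochromatic signal. Ways to tell the two apart have been studied for LISA and Taiji \cite{Xu}. For TianQin the rotation of the triangle gives a simple test.

A GW of frequency $f_g$ changes the arms by $\delta L_k\propto{\rm Re}[h(t)\rme^{-2\rmi\theta_k}]$, where the complex in-plane shear $h$ contains the frequencies $\pm f_g$. In $Z=-(2/\sqrt3)\sum_k\delta L_k\rme^{\rmi\theta_k}$, only the term $\bar h\rme^{3\rmi nt}$ survives the sum. An instrumental line of frequency $f_i$ in an arm is multiplied by $\rme^{\rmi nt}$. The pair of lines in $Z$ therefore lies at:
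\begin{itemize}
\item $\pm f$ for dark matter, by (\ref{eq:Zsig});
\item $f_0\pm f_i$ for an instrumental line;
\item $3f_0\pm f_g$ for a GW.
\end{itemize}
The three midpoints are well resolved within one observing window. The test requires both lines to be detected. It does not reject a disturbance that itself has a vector pattern in the non-rotating frame.

\section{Special challenges}

\subsection{Space environment}

The derivation assumed a circular orbit around a point mass. The following are order-of-magnitude estimates of the corrections.

\paragraph{Structure of the Earth}
The core and mantle have different charges, so the field deforms the Earth. For a spherical Earth, a uniform field produces only a dipolar density perturbation. Its exterior gravity is fixed by the shift of the centre of mass, which depends only on the mean charge $q_E$. Flattening adds an octupole, smaller at the orbit by about $(R_E/R)^2/300\sim10^{-5}$.

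\paragraph{The Moon, the Sun and the real orbit}
In the band, the new term is proportional to the tidal tensor at the satellites. The lunar and solar values of $GM/d^3$ there are below $8\times10^{-4}n^2$ and about $1\times10^{-4}n^2$. An eccentricity below 0.002 changes the Earth's tide by less than 1\%. Using the radius of 100\,935 km proposed in \cite{Progress} lowers the new term by 3\%.

\paragraph{Gravity disturbance}
We rely on the published finding that the Earth--Moon gravity disturbance is below the acceleration noise requirement above $10^{-4}$ Hz \cite{Zhang,Progress}. The GW programme rests on the same finding, but it matters more here because the reach is best at the edge of the band. Any excess noise there, including the Galactic foreground, would raise $g_1$ in proportion to $S_M^{1/2}$ and leave the gain unchanged. Candidates at harmonics of the orbital or terrestrial rotation frequencies should be vetoed.

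Equation (\ref{eq:beta}) also holds below the band, where the response keeps growing. We make no forecast there, since (\ref{eq:noise}) does not describe that region.

\subsection{Satellite platform}\label{sec:platform}

A satellite has $q_S\simeq0.5$, so the field also pushes it relative to its TMs. One might expect this on-board signal to be better than ours, as it lacks the factor $x^2$. In this subsection we show that it is limited by the force noise on the satellite, whatever the drag-free control law.

Let each of $N_s$ satellites have mass $M_S$ and feel an unmonitored Gaussian force $\bm F_k$. Suppose this force has one-sided density $S_F$ on each axis, and is independent between axes, between satellites and of the other noises. The field and $\bm F_k$ enter the equation of relative motion only through
\be
\bm s_k=(q_T-q_S)\,\bm a-\bm F_k/M_S\,.
\ee
Every reading of the relative position, and every command computed from such readings, is a function of $\bm s_k$ and of noises that do not depend on the field. These data could be generated from $\bm s_k$ without further knowledge of $\bm a$. No test based on them can therefore outperform the best test based on $\bm s_k$.

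Summing the optimal squared SNR of $\bm s_k$ over axes and satellites gives $2N_sT(q_T-q_S)^2g^2a_0^2M_S^2/S_F$. Hence
\be
g_1^{\rm on\ board}\geq\frac{S_F^{1/2}}{M_S\,|q_T-q_S|\,a_0\sqrt{2N_sT}}\,.\label{eq:local}
\ee
The TianQin thrust noise specification is $10^{-7}~{\rm N/Hz^{1/2}}$ \cite{Progress}. With noise at this level and an assumed $M_S=1000$ kg, the right side is $5\times10^{-26}$. This is about 50 times weaker than the first row of table \ref{tab}. For LISA, with the same force noise and an assumed $M_S=2000$ kg, it is $2\times10^{-26}$. The Earth offers almost the same charge contrast as a satellite, but its large mass makes its non-gravitational acceleration noise negligible.

The bound also bears on the limit claimed from LISA Pathfinder \cite{Frerick}, which is quoted in \cite{AICE} as $g\sim1.5\times10^{-27}$ near $5\times10^{-18}$ eV. That analysis uses $M_S=450$ kg, $|q_T-q_S|=0.017$ and $T=6.5$ days. With thrust noise of order $10^{-7}~{\rm N/Hz^{1/2}}$ \cite{LPF}, equation (\ref{eq:local}) gives $g_1\gtrsim10^{-23}$. On our reading, the difference arises because the unsuppressed signal is compared there with the residual motion left by the drag-free loop, although the loop suppresses both. We therefore do not use that limit, or its extrapolation to LISA, as a benchmark. Its best point lies in any case at a mass ten times larger than ours.

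Finally, the force on the satellite can leak into the TMs, but only with the same transfer function as thrust noise. That noise must already fit within (\ref{eq:noise}). The leakage into $H$ is thus at most of order $|q_T-q_S|M_S\omega^2(S_M/S_F)^{1/2}\simeq3\times10^{-6}$. Leakage this large would shift the cancellation near 1 mHz, but it would change the response at 0.11 mHz by only 1\%.

\section{Summary}

Because TianQin encloses the Earth, its arms measure the motion of the TMs relative to the Earth as well as to each other. We have derived the resulting response to an oscillating composition-dependent force. For $B-L$ dark matter it exceeds the standard response by a factor of 1500 at 0.11 mHz, and it cancels the light-travel-time signal near 1 mHz.

If the mission meets its noise requirement, its ordinary science data can improve on MICROSCOPE for masses from $4.5\times10^{-19}$ to $2.5\times10^{-18}$ eV, by up to a factor of 30 at 95\% confidence. From the lower end of this range up to about $1.2\times10^{-18}$ eV, TianQin moves from the least to the most sensitive of the three millihertz missions.

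\end{document}
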